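\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pd}{\partial}

\begin{document}
\title{Pants complexity, Heegaard genus and volume of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zupan defined the bridge and pants complexities of a knot as limits of normalized distances of bridge splittings, in manifolds without $S^2\times S^1$ summands. We determine exactly when these limits are finite for a link in any closed orientable 3-manifold. For a hyperbolic link, we bound the pants complexity below by the sum of a Heegaard genus term and a volume term, and we show that the bound is sharp for every tunnel number. Pants complexity is linearly equivalent to volume for hyperbolic alternating links, but it is unbounded on a family of hyperbolic knots of bounded volume.
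\end{abstract}

\maketitle

\section{Introduction}

Complexes of curves can be used to measure how far apart the two sides of a splitting of a 3-manifold are. Hempel \cite{hempel} did this for Heegaard splittings, and Bachman and Schleimer \cite{bs} for bridge splittings. Their distances collapse when the splitting is stabilized. Johnson \cite{johnson} found that distances in the dual curve complex and the pants complex, once normalized by the genus, survive stabilization.

Zupan \cite{zupan} carried this over to knots. If $D(\Sigma)$ and $D^P(\Sigma)$ are the two distances of a $(g,b)$-bridge surface $\Sigma$, set
\[ B(\Sigma)=D(\Sigma)-g-b+1,\qquad B^P(\Sigma)=D^P(\Sigma)-g-b+1. \]
His main theorem says that, for a knot $K$ in a manifold $M$ without $S^2\times S^1$ summands, these numbers converge under stabilization and perturbation to invariants $B(M,K)$ and $B^P(M,K)$. It rests on the inequality $B(\Sigma)\geq 0$. Aranda, Blackwell, Gulati, Karimi, Kim, Meyer and Pongtanapaisan \cite[Conjecture 1.7]{aranda} later conjectured that $D(\Sigma)\geq g+b-k-c$ for a link of $c$ components in a manifold with $k$ such summands, and they proved this for unlinks.

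Pants distance is also tied to hyperbolic volume, by work of Brock \cite{brock} and of Brock and Souto \cite{souto}, with constants that depend on the surface. Agol \cite{agol} bounded the volume of a mapping torus by building a link complement out of octahedra along a path in the pants complex. Costantino and Thurston \cite{ct} used the same kind of block to bound volume by shadow complexity. For the $(0,2)$-splitting of a hyperbolic 2-bridge knot, Zupan gave linear upper and lower bounds for the volume in terms of $D^P(\Sigma)$, and he asked whether such bounds exist for other knots \cite[Question 4]{zupan}.

We remove the hypotheses from Zupan's main theorem and replace nonnegativity by a sharp geometric inequality. Let $E$ be the exterior of a link $L\subset M$, let $g(E)$ be its Heegaard genus, and let $\vol(E)$ be the total volume of the hyperbolic pieces of $E$. Write $v_8=3.66\ldots$ for the volume of the regular ideal octahedron. A \emph{1-sphere} is an embedded 2-sphere that meets $L$ transversely in exactly one point.

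\begin{theorem}\label{main}
Let $L$ be a link with $c\geq1$ components in a closed orientable 3-manifold $M$ with $k$ summands $S^2\times S^1$.
\begin{enumerate}
\item The limits $B(M,L)$ and $B^P(M,L)$ exist in $\Z\cup\{-\infty\}$ and are invariants of $(M,L)$. Both equal $-\infty$ if there is a 1-sphere, and both are finite otherwise.
\item If there is no 1-sphere, then
\[ B(M,L)\geq 1-k-c\qquad\text{and}\qquad B^P(M,L)\geq 1-k-c+\frac{\vol(E)}{2v_8}. \]
\item If $L$ is hyperbolic, or is a nontrivial prime knot in $S^3$, then
\[ B^P(M,L)\geq g(E)-1+\frac{\vol(E)}{2v_8}. \]
\end{enumerate}
\end{theorem}

The limits are infima, so the inequalities hold for every bridge surface. In particular, for closed $M$ the inequality conjectured in \cite{aranda} holds for all splittings if and only if there is no 1-sphere. We do not address the equality clause of that conjecture.

For a knot, $g(E)-1$ is the tunnel number $t(K)$, so part (3) improves the bound $B^P\geq t(K)-1$ of \cite[Section 7]{zupan}. For hyperbolic 2-bridge knots it gives $\vol(E)\leq 2v_8(D^P(\Sigma)-2)$, whose slope is $7.32\ldots$ in place of Zupan's $20.29\ldots$; compare the estimate of Gu\'eritaud and Futer \cite{gf} in terms of twist number. The two terms in (3) are sharp simultaneously, and this yields exact values of $B^P$, as requested in \cite[Question 1]{zupan}. We omit $M$ from the notation when $M=S^3$.

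\begin{theorem}\label{sharp}
For all integers $t\geq1$ and $\ell\geq 4t-2$, there are hyperbolic knots $K_j\subset S^3$ with
\[ t(K_j)=t,\qquad B^P(K_j)=t+\ell,\qquad \lim_{j\to\infty}\vol(E(K_j))=2v_8\,\ell. \]
\end{theorem}

Part (3) gives the upper bound sought in Zupan's Question 4 for every hyperbolic link. The next two theorems settle the lower bound.

\begin{theorem}\label{twist}
If $L\subset S^3$ has a connected diagram with $\tau\geq1$ twist regions, then $B^P(L)\leq 7\tau-5$. Consequently, every hyperbolic alternating link satisfies
\[ \frac{v_8}{14}\bigl(B^P(L)-9\bigr)\leq \vol(E)\leq 2v_8\bigl(B^P(L)-1\bigr). \]
\end{theorem}

\begin{theorem}\label{unbounded}
There are hyperbolic knots $K_j\subset S^3$ with $\vol(E(K_j))<5.34$ and $B^P(K_j)\to\infty$.
\end{theorem}

Purcell and Zupan \cite{pz} showed that genus $g$ bridge numbers are independent of volume. Theorem \ref{unbounded} differs in that it allows splittings of all genera at once.

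Section \ref{back} contains background, and Section \ref{limits} treats the limits. In Section \ref{critical} we reduce a splitting to a critical form, and in Section \ref{volume} we bound volume and complete the proof of Theorem \ref{main}. Section \ref{comp} contains the computations of Theorem \ref{sharp}, and Section \ref{lower} proves Theorems \ref{twist} and \ref{unbounded}. We close with questions in Section \ref{quest}.

\section{Splittings, distances and volume}\label{back}

Throughout, $M$ is closed, connected and orientable, and $L$ is nonempty. The genus $g(E)$ is the least genus of a splitting of $E$ into two compression bodies, with any distribution of the boundary tori.

A \emph{$(g,b)$-bridge surface} is a genus $g$ Heegaard surface $\Sigma$ whose handlebodies $V$ and $W$ each meet $L$ in $b$ trivial arcs. Let $\Sigma_L$ be $\Sigma$ punctured by $L$, and put
\[ m=g+b-1=-\chi(\Sigma_L)/2. \]
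We always assume $m\geq1$. A pants decomposition of $\Sigma_L$ has $2m$ pairs of pants. Each has three \emph{cuffs}, which are curves or punctures, and one curve may provide two cuffs.

Two decompositions are adjacent in the \emph{dual curve complex} if they differ in one curve. They are adjacent in the \emph{pants complex} if, in addition, the two curves meet twice in a four-holed sphere (an \emph{A-move}) or once in a one-holed torus (an \emph{S-move}). This subsurface is the \emph{support} of the move.

A decomposition $v$ \emph{defines} $V$ if each of its curves bounds a disk in $V$ meeting $L$ at most once. The numbers $D(\Sigma)\leq D^P(\Sigma)$ are the least distances, in the two complexes, between a decomposition defining $V$ and one defining $W$.

If $v$ defines $V$, an innermost circle argument makes its disks disjoint. They cut $V$ into balls, one for each pair of pants. Each ball meets $L$ in at most one arc, and this arc is unknotted because trivial tangles have no local knots. We \emph{label} each curve by the number of points in which its disk meets $L$, and we label punctures by $1$. The labels of a pair of pants are $(0,0,0)$ or $(1,1,0)$. Thus $V$ is a neighborhood of the graph dual to $v$, which has a leaf for each puncture, and $L\cap V$ is the union of the edges labeled $1$.

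If there is no 1-sphere, a curve bounding such disks on both sides has the same label on both sides. Moreover, by Dehn's lemma, no meridian is null-homotopic in $E$.

For a compact orientable 3-manifold $X$ with empty or toral boundary, $\vol(X)$ is a fixed multiple of the Gromov norm. We use the following facts \cite{gromov,soma,thurston}.
\begin{itemize}
\item[(V1)] It vanishes on Seifert manifolds, is additive under disjoint union and connected sum, and is unchanged by cutting along a sphere and capping off.
\item[(V2)] It is subadditive under gluing along boundary tori.
\item[(V3)] It is subadditive under gluing along disjoint annuli that are noncontractible in the boundary tori.
\item[(V4)] If $X$ is hyperbolic, Dehn filling strictly decreases it. If the filling slopes on a fixed set of tori leave every finite set, the fillings are eventually hyperbolic, their volumes tend to $\vol(X)$, and their cores are the only primitive closed geodesics shorter than a fixed small constant.
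\item[(V5)] Its set of values is well ordered.
\end{itemize}
Fact (V3) follows from (V2), since collars of the tori, glued along the annuli, form a Seifert manifold. Strictness in (V4) includes nonhyperbolic fillings. Indeed, the orbifold filling along a large multiple of the slope is hyperbolic of smaller volume \cite{nz}, and a manifold cover of degree $d$ of this orbifold maps with degree $d$ onto the filled manifold.

\section{The complexities of a link}\label{limits}

Write $\Sigma\preceq\Sigma'$ if $\Sigma'$ is obtained from $\Sigma$ by stabilizations and perturbations. Any two bridge surfaces of a link in a closed 3-manifold have a common upper bound \cite[Theorem 2.2]{zupan}. We take limits along this directed set. For knots these are Zupan's limits.

Neither $B(\Sigma)$ nor $B^P(\Sigma)$ increases under stabilization or perturbation \cite[Lemmas 5.1--5.4]{zupan}. The proof is local and applies equally to links. Perform the operation near a puncture, and enclose it in a curve labeled $1$ on both sides. Inside this curve, one A-move (for a perturbation) or one S-move (for a stabilization) joins the two sides. So a path lengthens by one while $m$ increases by one. It follows that the limits exist in $\Z\cup\{-\infty\}$ and that
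\[ B(M,L)=\inf_\Sigma B(\Sigma)\leq \inf_\Sigma B^P(\Sigma)=B^P(M,L). \]

\begin{lemma}\label{count}
Suppose $v$ defines $V$, and $\mathcal S\subset v$ is a set of curves that bound disks disjoint from $L$ in both $V$ and $W$. Then at least $g+b-k-c$ curves of $v\setminus\mathcal S$ have label $0$.
\end{lemma}
\begin{proof}
In the graph dual to $v$, contract each of the $b$ arcs of $L\cap V$ to a marked vertex. The resulting graph is connected, has first Betti number $g$, and has one edge for each curve labeled $0$. Delete the edges of $\mathcal S$. If a remaining component has first Betti number $g_i$ and $b_i$ marked vertices, then it has at least $g_i+\max(b_i-1,0)$ edges.

These components correspond to the regions into which $M$ is cut by disjoint spheres through the curves of $\mathcal S$. The graph dual to the spheres has first Betti number $g-\sum g_i$, which is at most $k$. The spheres miss $L$, so at most $c$ of the $b_i$ are positive. Summing over $i$ proves the lemma.
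\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and of the first inequality in (2)]
Suppose there is no 1-sphere, and let $v$ and $w$ define $V$ and $W$. Apply Lemma \ref{count} to the curves of $v\cap w$ labeled $0$. At least $g+b-k-c$ curves of $v$ are absent from $w$, so $B(\Sigma)\geq1-k-c$. Both limits are therefore finite.

Now suppose a 1-sphere meets the component $K$. A neighborhood of its union with $K$ shows that $(M,L)$ is a connected sum, away from the links, of a pair $(M',L')$ and $(S^2\times S^1,\{*\}\times S^1)$.

Split $S^2\times S^1$ along the torus $(\text{equator})\times S^1$. Position $K$ as the graph of a loop $S^1\to S^2$ that crosses the equator $2b$ times. This gives a $(1,b)$-splitting. Choose one circle $(\text{equator})\times\{\theta\}$ between each two consecutive punctures. Each circle bounds a disk missing $K$ on one side and a disk meeting $K$ once on the other. The circles therefore form a decomposition $u$ that defines both sides.

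Near a puncture $x$, take the connected sum with a fixed splitting of $(M',L')$ of positive genus. Add to $u$ the summing curve and a curve enclosing it together with $x$. These have labels $0$ and $1$, respectively, on both sides. On the remaining subsurface, which does not depend on $b$, fix a path between decompositions whose curves bound the required disks in $V$ and in $W$. This bounds $D^P$ independently of $b$. Hence $B^P(M,L)=-\infty$, and so $B(M,L)=-\infty$.
\end{proof}

\section{Critical presentations}\label{critical}

We now allow a component of $L$ to be a core of a handlebody, as in \cite{tt}. A \emph{presentation} of $(M,L)$ consists of the following data.
\begin{itemize}
\item A connected closed surface $\Sigma$, transverse to $L$ and dividing $M$ into $V$ and $W$, with $m=-\chi(\Sigma_L)/2\geq1$.
\item A path $v_0,\dots,v_n$ in the pants complex of $\Sigma_L$.
\item Disjoint disks in $V$ bounded by $v_0$, and in $W$ bounded by $v_n$. Each disk meets $L$ at most once, and they cut $V$ and $W$ into balls that meet $L$ in at most one unknotted arc.
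\end{itemize}
Labels are defined as before. Every bridge surface has a presentation with $n-m=B^P(\Sigma)$. A curve is \emph{persistent} if it belongs to every $v_i$.

\begin{lemma}\label{genus}
Every presentation satisfies $g(E)\leq m+1$.
\end{lemma}
\begin{proof}
Let $\Sigma$ have genus $g$ and $2b$ punctures. In the dual graph of either side, $L$ is a disjoint union of cycles and of $b$ paths between leaves. Transfer tubes around the $b$ arcs of $L\cap V$ from $V$ to $W$. We obtain a Heegaard splitting of $M$ of genus $g+b=m+1$, in which $L$ meets each handlebody in disjoint cycles of a spine. Removing these cycles leaves two compression bodies.
\end{proof}

Following \cite[Section 7]{zupan}, call $(M,L)$ \emph{irreducible} if $E$ is irreducible and every properly embedded annulus in $E$ bounded by meridians is boundary parallel. Hyperbolic links and nontrivial prime knots in $S^3$ are irreducible and have $g(E)\geq2$. These two conditions imply that $\pd E$ is incompressible, so there is no 1-sphere.

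For a move $e$ of a presentation, let $x(e)$ be the number of pairs of pants of $v_0$ that lie in the support of $e$ and of no earlier move. Define $y(e)$ in the same way using $v_n$ and later moves. Part (a) of the next lemma is a version of Zupan's passage to a critical component. Part (b) is what produces the genus term in Theorem \ref{main}.

\begin{lemma}\label{crit}
Suppose $(M,L)$ is irreducible and $g(E)\geq2$. Among presentations with $n-m\leq B^P(M,L)$, choose one with $m$ least. Then
\begin{itemize}
\item[(a)] no curve is persistent;
\item[(b)] every move satisfies $x(e)+y(e)\leq2$;
\item[(c)] at least $2m$ moves satisfy $x(e)+y(e)>0$.
\end{itemize}
\end{lemma}
\begin{proof}
We first describe an operation of \emph{capping}. Let $F$ be a punctured surface with one boundary circle $\gamma$ and $\chi(F)<-1$, and glue a disk to $\gamma$. In any decomposition of $F$, the pair of pants containing $\gamma$ becomes an annulus. Collapsing this annulus gives a decomposition of the capped surface. A move whose support contains $\gamma$ becomes trivial, and any other move remains a move. Thus capping does not lengthen paths.

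In both uses below, the capped surface splits $(M,L)$. On each side, the ball belonging to the collapsed annulus is a product $D^2\times I$ that meets $L$ in its core or not at all. It can be absorbed into a neighboring ball, so the capped path is again a presentation. The case $\chi(F)=-1$ will not arise: the capped surface would be a twice-punctured sphere or a torus, and $E$ would be a solid torus or $T^2\times I$.

\emph{(a)} The two disks of a persistent curve $\gamma$ form a sphere meeting $L$ in zero or two points. By irreducibility, it bounds a ball $Z$ that misses $L$ or meets it in an unknotted arc. In particular, persistent curves separate $\Sigma$. Put $F_0=\Sigma\cap Z$.

Suppose $\gamma$ has label $0$. Then $F_0$ has no punctures and has genus $h\geq1$. At least $h$ curves of $v_0$ in $F_0$ are nonseparating, hence not persistent. So at least $h$ moves take place in $F_0$. Replace $F_0$ by a disk in $Z$, and cap the rest of the path. This lowers $m$ by $h$ and lowers $n$ by at least $h$, contrary to our choice. Thus no curve labeled $0$ is persistent.

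Suppose $\gamma$ has label $1$. Then $F_0$ has an odd number of punctures, so it consists of $2h$ pairs of pants for some $h\geq1$. Each has a cuff labeled $0$, so $F_0$ contains at least $h$ curves of $v_0$ labeled $0$. None is persistent, and again at least $h$ moves take place in $F_0$. Replace $F_0$ by a once-punctured disk in $Z$ and discard these moves. This gives the same contradiction.

\emph{(b)} Otherwise, by symmetry, some move $e$ has $x(e)=2$ and $y(e)\geq1$. It is an A-move, replacing $\alpha$ by $\beta$ in a four-holed sphere $Y$. No earlier support overlaps $Y$, so we may perform $e$ first.

Let $P$ be a pair of pants created by $e$ and never altered afterwards, with cuffs $\beta,c_1,c_2$. By (a), $c_1$ and $c_2$ are punctures. Hence $\beta$ has label $0$ in $W$, and an arc $a\subset P$ from $c_1$ to $c_2$ is parallel to an arc of $L\cap W$. Choose $a$ to cross $\alpha$ once. Let $c_3,c_4$ be the other boundary components of $Y$, and let $Z$ be the union, along the disk of $\alpha$, of the two balls of $V$ belonging to $Y$.

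If $\alpha$ has label $1$, then $L\cap Z$ is a single unknotted arc from $c_1$ to $c_2$, which is parallel to $a$. A component of $L$ then bounds a disk whose interior misses $L$. This contradicts the incompressibility of $\pd E$.

So $\alpha$ has label $0$, and $c_3,c_4$ have label $1$. Push the arc of $L\cap W$ parallel to $a$ across $\Sigma$ into $Z$. Since $a$ crosses $\alpha$ once, the two arcs in $Z$ are joined into one unknotted arc from the disk of $c_3$ to that of $c_4$. (When $c_3$ or $c_4$ is a puncture, the arc ends there.) The punctures $c_1,c_2$ have disappeared. Capping the path $v_1,\dots,v_n$ along $\beta$ gives a presentation with $m$ lowered by one and $n$ lowered by at least one. This is again a contradiction.

\emph{(c)} By (a), every pair of pants of $v_0$ or $v_n$ lies in the support of some move. Thus $\sum_e x(e)=\sum_e y(e)=2m$, and (c) follows from (b).
\end{proof}

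\section{Pants distance and hyperbolic volume}\label{volume}

Fix a presentation, and assume there is no 1-sphere. A \emph{run} is a curve together with a maximal interval of indices $[i,j]$ over which it belongs to the path. It is an \emph{end run} if $i=0$ or $j=n$, and an \emph{interior run} otherwise. End runs have labels.

A move involves the runs of the curve removed, of the curve inserted, and of the boundary curves of its support. Call the move \emph{free} if it involves an end run labeled $0$.

We decompose $E$ as in \cite{agol}. Thicken $\Sigma$ to $\Sigma\times[-\frac13,n+\frac13]$, with $L$ vertical. To a run $\rho$ associate the solid torus
\[ T_\rho=A_\rho\times[i-\tfrac13,j+\tfrac13], \]
where $A_\rho$ is a thin annulus about its curve. The \emph{junction} $J_\rho$ is $T_\rho$ together with the thickened disk or disks of $\rho$, if $\rho$ is an end run. Remove the junctions from $E$. Then cut along one level copy of each pair of pants for each maximal interval over which it is unaltered. The resulting pieces are one \emph{block} for each move, and one \emph{cap} for each ball of $V$ or $W$.

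A block is the exterior in $S^3$ of a trivalent graph. Its pairs of pants surround the vertices. Its remaining boundary consists of annuli around the edges, and these lie on junctions or on $\pd E$. For an A-move the graph is the planar complete graph $K_4$. For an S-move it is the Hopf link together with its tunnel. To see this, embed the thickened support in $S^3$ so that the removed curve bounds a disk below it and the inserted curve bounds a disk above it.

By \cite[Lemma 2.3]{agol}, a block has a hyperbolic structure with totally geodesic pairs of pants and with cusps along the annuli. It is made of two regular ideal octahedra for an A-move and one for an S-move. Gluing blocks along all of their pairs of pants gives a complete hyperbolic manifold.

The next lemma says that free moves carry no volume. It is analogous to collapsing a region of a shadow from its free boundary; compare \cite{ct}.

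\begin{lemma}\label{free}
If $f$ of the $n$ moves are free, then $\vol(E)\leq 2v_8(n-f)$.
\end{lemma}
\begin{proof}
Let the \emph{null} runs form the smallest family with two properties: it contains the end runs labeled $0$, and whenever two cuffs of a pair of pants belong to null runs, so does the third. By induction, the curves of null runs are null-homotopic in $E$. Hence a cuff added by this rule is never a meridian, so it is neither a puncture nor part of an end run labeled $1$. We modify $E$ in four steps, none of which lowers $\vol$.

\emph{Step 1.} Delete $J_\rho\cap E$ for each end run labeled $1$. This is a solid torus attached along one annulus, or along two if the curve is persistent. The cores of these annuli are meridians, so (V3) applies. If the curve is not persistent, we have only removed a collar.

\emph{Step 2.} The junction of an end run labeled $0$ is a ball, or is $S^2\times I$ if the curve is persistent. In the latter case replace it by two balls. Here (V1) applies.

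\emph{Step 3.} Treat the null interior runs in the order in which the rule adds them. Replace each $T_\rho$ by a solid torus in which the cuffs on $\pd T_\rho$ bound meridian disks. At the moment of replacement, some pair of pants has one cuff on $T_\rho$ and two cuffs that bound disjoint disks in junctions already treated. So a cuff of $T_\rho$ bounds a disk outside $T_\rho$. The replacement is therefore $0$-surgery on an unknot. It adds a summand $S^2\times S^1$ and preserves $\vol$.

\emph{Step 4.} Delete the solid tori of the remaining interior runs. Here (V2) applies.

Call the result $X$, so that $\vol(E)\leq\vol(X)$. Slice each null junction along disjoint disks bounded by its cuffs. The slices are 2-handles attached along annuli of blocks, except that the two end slices of a ball are collars of caps.

Attaching a 2-handle along the annulus of an edge deletes that edge from the graph of the block. Thus each block becomes the exterior of a subgraph containing all the vertices. By the definition of null runs, no vertex has valence one. A cap is the exterior of an unknotted circle with one vertex if its labels are $(1,1,0)$, and of an isolated vertex if they are $(0,0,0)$. These graph exteriors are glued along the surfaces surrounding their vertices. The surfaces are pairs of pants, annuli or spheres, according as the valence is $3$, $2$ or $0$.

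Cut along the spheres and fill in balls. This erases the isolated vertices and preserves $\vol$. Listing the subgraphs with no vertex of valence one, we see that each piece is now one of the following:
\begin{enumerate}
\item an unaltered block;
\item the exterior $P\times I$ of a planar theta graph, where $P$ is a pair of pants and the vertex annuli lie in $\pd P\times I$;
\item the exterior of an unknot or a Hopf link;
\item $S^3$.
\end{enumerate}
Only the first two types have pairs of pants. Glue them along these, obtaining a manifold $N$ with toral boundary.

A component of $N$ made entirely of products is a $P$-bundle over the circle, hence Seifert fibered. In any other component the products can be absorbed, so the component is hyperbolic and its volume is the sum of the volumes of its blocks. The block of a free move is always altered. Therefore $\vol(N)\leq2v_8(n-f)$.

The remaining gluings are along annuli that are noncontractible in the boundary tori, and pieces of types (3) and (4) have volume zero. By (V3), $\vol(X)\leq\vol(N)$.
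\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
For (2), take a presentation realizing $D^P(\Sigma)$. Apply Lemma \ref{count} to the persistent curves labeled $0$. At least $g+b-k-c$ runs labeled $0$ begin at $v_0$ and are ended by a move. These moves are distinct and free. Lemma \ref{free} gives
\[ D^P(\Sigma)\geq g+b-k-c+\frac{\vol(E)}{2v_8}. \]

For (3), assume only that $(M,L)$ is irreducible with $g(E)\geq2$, and take the presentation of Lemma \ref{crit}. Every pair of pants of $v_0$ or $v_n$ has a cuff labeled $0$. Hence every move with $x(e)+y(e)>0$ is free, and $f\geq2m$. By Lemmas \ref{free} and \ref{genus},
\[ B^P(M,L)\geq n-m\geq m+\frac{\vol(E)}{2v_8}\geq g(E)-1+\frac{\vol(E)}{2v_8}.\qedhere \]
\end{proof}

\section{Some computations}\label{comp}

Ishikawa and Koda \cite{ik} computed shadow complexities by making a volume bound nearly an equality. We do the same here, while also controlling the tunnel number. For the latter we bound the rank of the knot group, a method applied to plats by Lustig and Moriah \cite{lm}.

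\begin{proof}[Proof of Theorem \ref{sharp}]
Put $b=t+1$. Let $\Sigma$ be a sphere with punctures $x_1,\dots,x_{2b}$ along its equator, so that $m=t$. Let $V$ contain the standard arcs joining $x_{2i-1}$ to $x_{2i}$. The round curves $\gamma_r$ enclosing $x_1,\dots,x_r$, for $2\leq r\leq 2b-2$, form a decomposition $v$ defining $V$. The label of $\gamma_r$ is $0$ exactly when $r$ is even.

For $1\leq i\leq t$, replace $\gamma_{2i}$ by the round curve $\delta_i$ enclosing $x_{2i}$ and $x_{2i+1}$. These $t$ A-moves have nonoverlapping supports and lead to a decomposition $u$ with $2t-1$ curves.

Choose a closed path of length $\ell$ at $u$ during which each curve of $u$ is removed. Moving each curve and moving it back gives length $4t-2$. Further backtracks, and one triangle in a Farey graph if needed, give every larger length.

Finally, let $\phi$ perform three half twists about each $\delta_i$. Since $\phi(u)=u$, another $t$ moves lead from $u$ to $\phi(v)$. Let $W$ carry the mirror image of the tangle in $V$, attached by $\phi$. We have built a presentation of length $2t+\ell$ for the connected sum $K_0$ of $t$ trefoils, with no persistent curve.

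Let $X$ be the complement in $E(K_0)$ of the solid tori of the interior runs, and follow the proof of Lemma \ref{free}. No pair of pants has two cuffs on end runs labeled $0$, so there are no other null runs. The first $t$ and last $t$ blocks become products $P\times I$. The middle $\ell$ blocks are unaltered. Every cap is a solid torus attached along one longitudinal annulus. Thus $X\cong N$ is hyperbolic of volume $2v_8\ell$.

On the boundary of each removed solid torus, let $\mu$ be the meridian and $\lambda$ the slope of the cuffs. Fill along $\mu+6j\lambda$. This inserts a power of a Dehn twist at a level where its curve belongs to the decomposition. The result is therefore the exterior of a knot $K_j\subset S^3$ with a $(0,b)$-splitting and a path of the same length $2t+\ell$. Hence
\[ B^P(K_j)\leq t+\ell\qquad\text{and}\qquad t(K_j)\leq t. \]
By (V4), $K_j$ is hyperbolic for large $j$, and its volume tends to $2v_8\ell$.

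There are $3^b$ homomorphisms $\pi_1E(K_0)\to S_3$ sending meridians to transpositions, namely the Fox 3-colorings of $K_0$. Pulled back to $\pi_1X$, they kill each $\mu$. They also kill each $\lambda^{6j}$, since $S_3$ has exponent $6$. So they descend to $3^b$ distinct homomorphisms $\pi_1E(K_j)\to S_3$, all of which lift the same map to $\Z/2$. A group with $r$ generators has at most $3^r$ such lifts. Thus $g(E(K_j))\geq\operatorname{rank}\pi_1E(K_j)\geq b$, and $t(K_j)=t$.

For large $j$, Theorem \ref{main}(3) now gives $B^P(K_j)>t+\ell-1$. Therefore $B^P(K_j)=t+\ell$.
\end{proof}

\section{Lower bounds for volume}\label{lower}

For Theorem \ref{twist} we use decompositions of a sphere with $p$ punctures along its equator. Regard the punctures as the sides of a $p$-gon. Doubling a diagonal across the equator gives a curve. In this way triangulations give pants decompositions, and flips give A-moves. Each triangulation is within $p-3$ flips of the fan at a fixed vertex, so any two are within $2p-6$ flips of each other.

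\begin{lemma}\label{polygon}
Suppose some sides of a polygon are joined in pairs by disjoint arcs, with at most one endpoint on each side. Then the polygon has a triangulation in which each diagonal crosses at most one arc.
\end{lemma}
\begin{proof}
Assume there are at least four sides. Either some side is unused, or an outermost arc joins two adjacent sides. In the first case, cut off a triangle containing the unused side and a neighbor. In the second, cut off a triangle containing the two joined sides. The new diagonal crosses at most one arc, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}]
Enclose the twist regions in disjoint disks $\Delta_1,\dots,\Delta_\tau$ of the projection sphere. Outside these disks the diagram consists of $2\tau$ disjoint arcs. Choose arcs forming a spanning tree, and join the disks by bands that run alongside these arcs and miss the diagram. The union is a disk $\Delta$.

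Thicken $\Delta$ to a ball $V$ whose boundary $\Sigma$ has equator $\pd\Delta$. The tangle in $V$ is a boundary sum of rational tangles, and the tangle in the complementary ball $W$ has no crossings. So $\Sigma$ is a $(0,2\tau)$-bridge sphere. Lemma \ref{polygon} gives a triangulation of the $4\tau$-gon whose decomposition defines $W$.

In each $\pd\Delta_i$, choose four disjoint intervals that contain one puncture each and together contain the ends of all bands attached there. Cut them off by chords, each crossing the diagram once. These chords bound a quadrilateral containing the twist region. By Lemma \ref{polygon}, we can triangulate the rest of $\Delta$ with diagonals crossing the diagram at most once. All the curves obtained so far are peripheral or bound disks in $V$ meeting $L$ at most once.

In the $i$th quadrilateral, choose the diagonal whose curve $\epsilon_i$ encircles the twisting strands. We now have a second triangulation. The tangle in this quadrilateral arises from a crossingless one by half twists about $\epsilon_i$. Applying those half twists to the curve of the other diagonal gives a curve that meets $\epsilon_i$ twice and bounds a disk in $V$ missing $L$. Hence $\tau$ further A-moves lead to a decomposition defining $V$. Altogether,
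\[ D^P(\Sigma)\leq(8\tau-6)+\tau,\qquad B^P(L)\leq 9\tau-6-(2\tau-1)=7\tau-5. \]

A hyperbolic alternating link has a prime, twist-reduced alternating diagram. For such a diagram, $\vol(E)\geq v_8(\tau/2-1)$, by Lackenby \cite{lackenby} and Agol, Storm and Thurston \cite[Section 2]{ast}. This gives the lower bound for $\vol(E)$. The upper bound is Theorem \ref{main}(3).
\end{proof}

The argument also applies to many nonalternating links. Suppose a prime, twist-reduced diagram has $\tau\geq2$ twist regions, each with at least seven crossings. Then the link is hyperbolic and $\vol(E)>0.7(\tau-1)$ by \cite[Theorem 1.2]{fkp}. Hence $\vol(E)>(B^P(L)-2)/10$.

We turn to Theorem \ref{unbounded}. Call a sequence of slopes on a torus \emph{bounded} if it is bounded in the Farey graph, in which two slopes are adjacent when they meet once. The idea of detecting complexity at bounded volume through this notion comes from Rieck and Yamashita's work on link volume \cite{ry}.

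\begin{lemma}\label{filling}
Let $X$ be a cusped hyperbolic manifold. Let $L_j\subset M_j$ be hyperbolic links whose exteriors $E_j$ are obtained by filling a fixed nonempty set of tori of $X$, along slopes that leave every finite set. If $B^P(M_j,L_j)$ is bounded above, then along a subsequence all the filling slopes are bounded.
\end{lemma}
\begin{proof}
We use three kinds of \emph{pieces}: solid tori, products $P\times S^1$ with $P$ a pair of pants, and hyperbolic manifolds. Give each boundary torus a reference slope. This is the meridian for a solid torus, the fiber for $P\times S^1$, and any fixed slope for a hyperbolic piece. By geometrization, every prime compact orientable 3-manifold with empty or toral boundary is a union of pieces along tori.

A \emph{bounded description} of a subsequence of $(E_j)$ consists of a fixed finite list of pieces, a fixed pairing of some of their boundary tori, and gluing maps depending on $j$. We require that the Farey distance between the two reference slopes on each glued torus be bounded independently of $j$. We also require that $E_j$ be a prime summand of a component of the glued manifold.

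\emph{A bounded description exists.} Suppose $B^P(M_j,L_j)\leq C$. The presentations of Lemma \ref{crit} satisfy $2m\leq n\leq m+C$, so $m\leq C$ and $n\leq2C$. Remove from $E_j$ the solid tori $T_\rho$ of all runs. What remains is a union, along pairs of pants, of $n$ blocks and the exteriors of $L_j$ in $V$ and $W$. The last two are determined by labeled graphs with $2m$ trivalent vertices.

A pair of pants has only finitely many homeomorphisms up to isotopy. Along a subsequence, the remaining manifold is therefore a fixed manifold $Z$ with fixed cuff slopes. We recover $E_j$ by filling $Z$ along slopes that meet the cuff slopes once. Cutting the prime summands of $Z$ into pieces gives a bounded description.

\emph{A minimal description.} Among bounded descriptions of all subsequences, minimize first the total volume of the hyperbolic pieces, using (V5), and then the number of pieces $P\times S^1$.

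Suppose a solid torus fills a hyperbolic piece along the same slope for infinitely many $j$. Replace their union by the pieces of its prime summands. By (V4) this lowers the volume, a contradiction. So all such slopes leave every finite set.

Suppose a solid torus is glued to a piece $P\times S^1$, and its meridian meets the fiber at most once for infinitely many $j$. Pass to a subsequence on which this intersection number is constant.
\begin{itemize}
\item If it is zero, the union is a connected sum of two solid tori whose meridians are the fibers. Replace it by these two solid tori.
\item If it is one, the union is $T^2\times I$, and its two reference slopes agree. Delete it, and compose the adjacent gluings if there are two. The new Farey distance is at most the sum of the old ones. If the union forms a whole component, simply discard it.
\end{itemize}
Either operation removes a piece $P\times S^1$, contrary to minimality.

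\emph{Conclusion.} Take $j$ large, and merge each piece that is not a solid torus with the solid tori glued to it. Hyperbolic pieces remain hyperbolic by (V4). Each $P\times S^1$ becomes a Seifert manifold with one exceptional fiber for each solid torus. Thus a merged piece with nonempty boundary is irreducible, has incompressible boundary, and is not $T^2\times I$.

It follows that every component with nonempty boundary is irreducible, and that every torus along which merged pieces are glued in it is essential. So $E_j$ is a whole component. Being hyperbolic, it is a single merged hyperbolic piece with no further gluing. Along a subsequence, then, $E_j$ is a filling of a fixed hyperbolic manifold $X'$, along bounded slopes that leave every finite set.

By (V4), for large $j$ the cores of the fillings of $X$ and of $X'$ are the same short geodesics of $E_j$. Drilling them out gives homeomorphisms $X'\to X$ that carry filling slopes to filling slopes. By Mostow--Prasad rigidity, these homeomorphisms induce only finitely many maps on slopes. Hence the slopes on $X$ are bounded along the subsequence.
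\end{proof}

\begin{proof}[Proof of Theorem \ref{unbounded}]
Let $X$ be the exterior of the three-component chain link, which is hyperbolic of volume $5.33\ldots$ \cite{mp}. Two of the components form a Hopf link, with exterior $T^2\times I$. Fix a basis of $H_1(T^2)$. Fill the two ends along the slopes $F_j/F_{j+1}$ and $F_{j+1}/F_{j+2}$, where the $F_j$ are the Fibonacci numbers. These slopes meet once, so the filled manifold is $S^3$. The third component becomes a knot $K_j$.

By (V4), $K_j$ is hyperbolic for large $j$, with volume less than $\vol(X)$. The Farey distance from $1/0$ to $F_j/F_{j+1}$ is at least half the length of its continued fraction (see \cite[Section 9]{zupan}), so it tends to infinity. By Lemma \ref{filling}, no subsequence of $B^P(K_j)$ is bounded.
\end{proof}

\section{Questions}\label{quest}

The splittings constructed in Section \ref{comp} already realize the stable value of $B^P$. It is natural to ask how often this happens.

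\begin{question}
Does the $(0,2)$-splitting $\Sigma$ of every 2-bridge knot $K$ satisfy $B^P(K)=D^P(\Sigma)-1$?
\end{question}

We have not tried to optimize the constant $7$ in Theorem \ref{twist}. Theorem \ref{main} and the examples of Agol and D.~Thurston in the appendix to \cite{lackenby} show that it cannot be lowered below $1.38$.

\begin{question}
What is the least $C$ such that $B^P(L)\leq C\tau+O(1)$ for all links with a connected diagram having $\tau$ twist regions?
\end{question}

The knots of Theorem \ref{unbounded} exploit the large diameter of the Farey graph. In the dual curve complex, any two curves of a one-holed torus are adjacent.

\begin{question}
Is $B(M,L)$ bounded above by a linear function of $\vol(E)$ for hyperbolic links?
\end{question}

\end{document}
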